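# Annotated Calls for Deciding Polynomial Runtime Complexity of Pushdown Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Vector addition systems with states (VASS) are a standard abstraction for the complexity analysis of programs with counters. The worst-case runtime of a VASS is either $\Theta(n^k)$ for an integer $k$ or at least exponential, and one can decide which case holds. We consider the corresponding problem for programs with recursion, i.e., for *pushdown* VASS. We prove that polynomial runtime complexity is decidable for pushdown VASS, and that every non-polynomial runtime is at least $2^{n^\varepsilon}$ for some $\varepsilon>0$. This gap is optimal, since each rate $2^{\Theta(n^{1/k})}$ occurs. Moreover, polynomial runtimes can have non-integer degrees. The proof annotates calls in derivation trees, in a way that resembles annotated dependency pairs from term rewriting.

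## 1 Introduction

*Vector addition systems with states* (VASS) model programs whose counters can be incremented and decremented but must stay non-negative. The *runtime complexity* of a VASS maps $n$ to the length of the longest run that starts with counter values $n$. This function is either $\Theta(n^k)$ for an integer $k$ or $2^{\Omega(n)}$, and the two cases can be distinguished algorithmically [2, 11, 17].

A *pushdown VASS* additionally has a call stack. A pending call can oblige the program to undo later what it is doing now. So a counter may be large inside a procedure although it is small whenever the procedure is entered or left, and the cost of building up this temporary value must be paid again in every call. The analyses of ordinary VASS do not account for this effect. To the best of our knowledge, it has remained open whether polynomial runtime is decidable in the presence of recursion. In this paper, we show that it is, for any number of counters and arbitrary recursion.

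Our method has parallels with the framework of *annotated dependency pairs* (ADPs) of Kassing, Spitzer, and Giesl [10], which bounds the expected runtime of probabilistic term rewrite systems. There, calls are annotated inside a right-hand side instead of being extracted from it. Only steps at annotated positions are counted, and a term is measured by summing over its annotated calls.

We work with derivation trees. We annotate polynomially many calls in place, which preserves the contexts through which the counters are passed. Summing over all pending annotated calls then turns a branching execution into a linear one. In contrast to [10], we do not search for a ranking function. Instead, we compute a linear description of the values with which a call can be entered and left, and this yields a complete method.

**Related Work:** The asymptotic analysis of VASS was developed by Brázdil et al. [5], Leroux [11], and Zuleger [17]. Leroux showed that polynomial boundedness is decidable in polynomial time, and Zuleger computed the exact degree for strongly connected VASS. Ajdarów and Kučera [2] treated arbitrary VASS and VASS games, and Ajdarów [1] recently studied VASS Markov decision processes. None of these models has recursion.

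For pushdown VASS, termination and boundedness [13] as well as reachability [8] are decidable from a *given* configuration. These results do not determine how the runtime grows with the initial values. The functions that are weakly computable by pushdown VASS were studied in [12].

ADPs were introduced in [9], and the separation of counted and uncounted rules goes back to work such as [15]. We also use several ideas from the theory of VASS:

- Polynomially bounded transitions are removed one after another, as in [11, 17].
- Two of our inductions range over the set of counters that must be tracked, as in Rackoff's argument [16].
- Contexts are treated as relations on twice as many counters, as in [3].
- Runs are split into scaled copies, as for continuous Petri nets [7] and continuous pushdown VASS [4].
- Pumps are arranged in a balanced tree, as in [8].

**Main Results of the Paper:**

- We prove that it is decidable whether a pushdown VASS has polynomial runtime complexity (Cor. 4.7).
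- We show that every non-polynomial runtime is at least $2^{n^\varepsilon}$ for some $\varepsilon>0$ (Cor. 4.7), and that no fixed $\varepsilon$ works for all systems (Thm. 5.1).
- We give a system with runtime $\Theta(n^{5/2})$ (Thm. 5.2). So both parts of the dichotomy for VASS fail under recursion.

**Structure:** Sect. 2 introduces the model. In Sect. 3, we define *summaries* and reduce the problem to their computation, which is carried out in Sect. 4. Sect. 5 presents the new growth rates. All proofs are in App. A.

## 2 Preliminaries

Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and $e_i$ is the $i$-th unit vector. Logarithms have base 2.

### 2.1 Recursive Vector Addition Systems

It is convenient to write recursive programs as grammars that are evaluated from left to right.

**Definition 2.1 (Recursive VAS, Runtime Complexity).** A *recursive VAS* $G$ of dimension $d$ is a context-free grammar whose terminals, called *steps*, have *effects* in $\mathbb Z^d$. A *trace* is a word $w$ of steps such that the start symbol derives a sentential form beginning with $w$. For $a,b\in\mathbb N^d$, we write $a\xrightarrow{w}b$ if adding the effects of $w$ to $a$ from left to right keeps all counters non-negative and results in $b$. For a set $\mathcal S$ of steps, let $|w|_{\mathcal S}$ count the occurrences of these steps in $w$, and let
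$$\mathrm{rc}_{G,\mathcal S}(n)=\sup\{\,|w|_{\mathcal S}\mid w\text{ is a trace and }(n,\dots,n)\xrightarrow{w}b\text{ for some }b\,\}\in\mathbb N\cup\{\omega\}.$$
We write $\mathrm{rc}_G$ if $\mathcal S$ contains all steps. The function is *polynomial* if there is a $c$ with $\mathrm{rc}_{G,\mathcal S}(n)\le n^c$ for all $n\ge2$.

A pushdown VASS is a pushdown automaton whose transitions have effects in $\mathbb Z^d$. When ignoring the counters, its transition sequences form a prefix-closed context-free language. Hence, it can be translated into a recursive VAS with the same runtime complexity.

We write effects as formal sums of counters, e.g., $[-x+2w]$. The step with the opposite effect of $\alpha$ is $\bar\alpha$.

**Example 2.2 (Leading Examples).** The system $G_{\mathrm{pol}}$ has the start symbol $M$ and the rules
$$\begin{aligned}
M&\to[-x_1+w_1+y]\,M\ \mid\ [-z]\,M'\ \mid\ T\\
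M'&\to\beta_1\,M'\ \mid\ [-z]\,M\\
T&\to[-z]\,A\,T\\
A&\to\alpha_1A\,\bar\alpha_1\ \mid\ \alpha_2A\,\bar\alpha_2\ \mid\ [-z]\,B\ \mid\ \varepsilon\\
B&\to\beta_1B\,\bar\beta_1\ \mid\ \beta_2B\,\bar\beta_2\ \mid\ [-z]\,A
\end{aligned}$$
where $\alpha_1=[-x_1+w_1+x_2]$, $\alpha_2=[-x_2+w_2-y]$, $\beta_1=[-w_1+x_1]$, and $\beta_2=[-w_2+x_2]$. It first raises $y$ to order $n^2$ and then calls $A$ repeatedly. Each completed call restores all counters except the "fuel" $z$.

For $k\ge1$, the system $G_k$ has the counters $z,x_1,w_1,\dots,x_k,w_k$. For $0\le j<k$ and $\{p,q\}=\{x_{j+1},w_{j+1}\}$, its procedure $C_j^{p,q}$ moves tokens from $p$ to $q$. The start symbol is $M$, and the rules are
$$\begin{aligned}
C_0^{p,q}&\to[-p+q]\,C_0^{p,q}\ \mid\ \varepsilon\\
C_j^{p,q}&\to[-p-x_j+2w_j]\,C_j^{p,q}\,[q+x_j-2w_j]\ \mid\ [-z]\,C_{j-1}^{w_j,x_j}\,C_j^{p,q}\,C_{j-1}^{x_j,w_j}\ \mid\ \varepsilon\qquad(j\ge1)\\
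M&\to[-x_k+2w_k]\,M\ \mid\ [-z]\,C_{k-1}^{w_k,x_k}\,M .
\end{aligned}$$
To move many tokens, $C_j^{p,q}$ must temporarily make $x_j+w_j$ large.

### 2.2 Trees and Contexts

Adding a counter that is never decremented does not change the runtime. So we assume that the last counter $d$ is a *clock*, which is incremented by the steps in $\mathcal S$ and unchanged by all others.

The non-empty traces form a context-free language. We compute a grammar for it with start symbol $X_0$ whose rules have the form $X\to YZ$ or $X\to\alpha$ for a step $\alpha$. In Sect. 3 and 4, we only use this grammar.

A *context* from $X$ to $Y$ is a derivation tree for $X\Rightarrow^*uYv$, where $u,v$ are words of steps. The leaf $Y$ is its *hole*, and the path to the hole is its *spine*. A *pump* is a context from $X$ to $X$.

**Definition 2.3 (Relations of Trees and Contexts).** For a set $P$ of rules, $\mathrm{Tree}(P,X)$ contains all $(a,b)$ such that $a\xrightarrow{w}b$ for a word $w$ derived from $X$ with $P$. We write $\mathrm{Tree}(X)$ if $P$ contains all rules. A context $X\Rightarrow^*uYv$ relates $(a,b)\in\mathbb N^{2d}$ to $(a',b')\in\mathbb N^{2d}$ if $a\xrightarrow{u}a'$ and $b'\xrightarrow{v}b$.

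A relation $A\subseteq\mathbb N^k\times\mathbb N^k$ has *dimension* $k$. *Padding* a pair $(u,v)$ by $t\ge0$ yields $(u+t,v+t)$, and a relation is *monotone* if it is closed under padding. Trees and contexts define monotone relations of dimension $d$ and $2d$, respectively.

We write $\mathrm{Id}$ for the identity and $A\circ B$ for "first $A$, then $B$". For $A$ of dimension $d$ and $C$ of dimension $2d$, let
$$\begin{aligned}
C[A]&=\{(a,b)\mid((a,b),(a',b'))\in C\text{ for some }(a',b')\in A\},\\
\mathrm{Left}(A)&=\{((a,b),(a',b))\mid(a,a')\in A\},\\
\mathrm{Right}(A)&=\{((a,b),(a,b'))\mid(b',b)\in A\}.
\end{aligned}$$
So $C[A]$ fills the hole of a context, while $\mathrm{Left}(A)$ and $\mathrm{Right}(A)$ execute a call beside the spine. These operations preserve monotonicity. We also use them for non-negative rational vectors.

## 3 Summaries

A summary describes a relation up to polynomial errors. Sect. 3.1 defines when a point of such a description can really be executed. Sect. 3.2 defines when the description misses no execution.

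### 3.1 Cones and Realizability

**Definition 3.1 (Cone).** A *cone* of dimension $k$ is a monotone subset of $\mathbb Q_{\ge0}^k\times\mathbb Q_{\ge0}^k$ that is defined by a finite Boolean combination of homogeneous linear inequalities with integer coefficients.

Cones need not be convex or closed. The first-order theory of non-zero ordered $\mathbb Q$-vector spaces is complete and has effective quantifier elimination, see, e.g., [14]. Thus, we may define cones by first-order formulas, and their emptiness is decidable.

**Definition 3.2 (Realizability).** Let $A$ be a monotone relation. A pair $(u,v)$ of non-negative rational vectors is *realizable* in $A$ if there is an integer $c\ge1$ such that for all rational $m\ge0$, some $(u',v')\in A$ satisfies
$$\|(u',v')-m\cdot(u,v)\|\le c\log^c(m+2).$$
Let $\mathrm{Real}(A)$ be the set of these pairs.

The polylogarithmic error allows us to drop a padding if the run itself produces or consumes the padded counters.

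**Definition 3.3 (Catalyst Rule).** $\mathrm{Cat}(K)$ contains all $(u,v)\ge0$ for which there is a $t\ge0$ with $(u+t,v+t)\in K$ such that $t(i)>0$ implies $u(i)+v(i)>0$ for all $i$.

If $K$ is a cone, then so is $\mathrm{Cat}(K)$, and $K\subseteq\mathrm{Cat}(K)$.

**Lemma 3.4 (Closure of Realizability).** *Let $A,B,C$ be monotone relations of suitable dimensions.*

(a) *$\mathrm{Real}(A)$ is monotone, and it contains $\mathrm{Id}$ if $A\neq\varnothing$. Moreover,*
$$\begin{aligned}
\mathrm{Real}(A)\circ\mathrm{Real}(B)&\subseteq\mathrm{Real}(A\circ B),&\mathrm{Left}(\mathrm{Real}(A))&\subseteq\mathrm{Real}(\mathrm{Left}(A)),\\
\mathrm{Real}(C)[\mathrm{Real}(A)]&\subseteq\mathrm{Real}(C[A]),&\mathrm{Right}(\mathrm{Real}(A))&\subseteq\mathrm{Real}(\mathrm{Right}(A)).
\end{aligned}$$

(b) *If $A\circ A\subseteq A$, then $\mathrm{Cat}(\mathrm{Real}(A))\subseteq\mathrm{Real}(A)$.*

**Example 3.5 (Catalyst Rule).** One round of $M$ in $G_1$ doubles $x_1$ for a constant amount of fuel. So $(e_{x_1},2e_{x_1})$ is realizable, and the catalyst rule yields $(0,e_{x_1})$. Indeed, $O(\log m)$ fuel suffices to produce $m$ tokens. In contrast, one round of $M$ in $G_{\mathrm{pol}}$ realizes $(e_{x_1},e_{x_1}+e_y)$ if we ignore the clock. Here the rule does not yield $(0,e_y)$, because $x_1$ would be zero at both ends.

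### 3.2 The Summary Criterion

To calculate "up to polynomial errors", we use an ultrapower. It occurs only in the correctness proof and not in the algorithm.

Fix a non-principal ultrafilter $\mathfrak U$ on $\mathbb N$. A *family* is a sequence $(o_i)_{i\in\mathbb N}$ of numbers, vectors, paths, or trees. Families are identified if they agree on a set in $\mathfrak U$, and a family has a property if $o_i$ has it for a set of indices in $\mathfrak U$. Constructions are applied index by index. In particular, a position in a family of paths or trees is a family of positions. Every case distinction with finitely many outcomes has a unique outcome for a family.

**Definition 3.6 (Small Numbers).** A *scale* is a family $\nu$ of integers $\ge2$. A family $q$ of rationals is *small* if $|q|\le\nu^c$ for some fixed $c\in\mathbb N$, and *large* otherwise. The families of rationals modulo the small ones form a non-zero ordered $\mathbb Q$-vector space $V$. We write $[q]$ for the class of $q$.

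We often use the following fact.

> (∗) If a family of sequences has small length and a small entry at every position, then its sum is small.

To see this, choose the position of an entry with maximal absolute value, and note that products of small numbers are small.

The formula defining a cone can also be evaluated in $V$. By quantifier elimination, this commutes with all our operations, and a first-order sentence about cones holds in $V$ iff it holds in $\mathbb Q$. We use the same name for a cone over $\mathbb Q$ and over $V$.

**Definition 3.7 (Summary).** A cone $K$ is a *summary* of a monotone relation $A$ if $K\subseteq\mathrm{Real}(A)$ and, for every scale and every family $(u,v)$ of pairs from $A$, we have $([u],[v])\in K$.

Note that a summary of $A$ is empty iff $A$ is empty.

**Theorem 3.8 (Summary Criterion).** *Let $K$ be a summary of $\mathrm{Tree}(X_0)$. If $K$ contains a pair $(0,b)$ with $b(d)>0$, then there is an $\varepsilon>0$ with $\mathrm{rc}_{G,\mathcal S}(n)\ge2^{n^\varepsilon}$ for all sufficiently large $n$. Otherwise, $\mathrm{rc}_{G,\mathcal S}$ is polynomial.*

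## 4 Computing Summaries

Sect. 4.1 to 4.3 handle executions with a small number of *annotated* calls, where the unannotated parts already have summaries. Sect. 4.4 shows how to choose the annotations. All statements on families hold for every scale.

### 4.1 Iteration

**Definition 4.1 (Iteration and Relaxation).** For a cone $K$ of dimension $k$, let
$$K^{(0)}=(K\cup\mathrm{Id})^k,\qquad K^{(j+1)}=\mathrm{Cat}(K^{(j)})\circ\mathrm{Cat}(K^{(j)}),\qquad K^\circledast=K^{(k)}.$$
For $D\subseteq\{1,\dots,k\}$, let $K{\downarrow}D$ contain all $(u,v)\ge0$ such that $(u+t,v+t)\in K$ for some $t\ge0$ that vanishes on $D$.

The cones $K^{(j)}$ increase with $j$. In $K{\downarrow}D$, all counters outside $D$ may be borrowed for free. If $D$ contains all counters, then $K{\downarrow}D=K$.

**Lemma 4.2 (Iteration).**

(a) *If $A\ne\varnothing$ is monotone, $A\circ A\subseteq A$, and $K\subseteq\mathrm{Real}(A)$, then $K^\circledast\subseteq\mathrm{Real}(A)$.*

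(b) *Let $z_0,\dots,z_N$ be a family of sequences in $\mathbb N^k$ where $N$ is small and $([z_{j-1}],[z_j])\in K{\downarrow}D$ at every position $j$. Then $([z_0],[z_N])\in K^\circledast{\downarrow}D$.*

### 4.2 Annotated Paths

Consider a finite directed multigraph whose edges are labeled by monotone relations of the same dimension. An *execution* from $X$ to $Y$ of length $N$ is a path with $N$ edges, together with vectors $z_0,\dots,z_N$ such that $(z_{j-1},z_j)$ belongs to the label of the $j$-th edge. Let $\mathrm{Path}(X,Y)$ consist of the resulting pairs $(z_0,z_N)$.

**Lemma 4.3 (Annotated Paths).** *From summaries of the labels, one can compute a cone $K\subseteq\mathrm{Real}(\mathrm{Path}(X,Y))$ that contains $([z_0],[z_N])$ for every family of executions from $X$ to $Y$ of small length.*

### 4.3 Annotated Trees

**Definition 4.4 (Annotated Grammar).** An *annotated grammar* has finitely many rules of the forms $X\to YZ$, $X\to C[Y]$, and $X\to A$. Here, $C$ and $A$ are monotone relations of dimension $2d$ and $d$. An *execution* is a finite derivation tree in which every node carries a pair $(a,b)\in\mathbb N^{2d}$ such that:

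- at $X\to YZ$, the children carry $(a,c)$ and $(c,b)$ for some *middle value* $c$,
- at $X\to C[Y]$, the child carries a pair $(a',b')$ with $((a,b),(a',b'))\in C$,
- at $X\to A$, we have $(a,b)\in A$.

Let $\mathrm{Rel}(X)$ consist of the pairs at the roots of executions from $X$.

The nodes of an execution are the annotated calls. As for ADPs, the steps hidden in $A$ and $C$ influence the values, but they are not counted.

**Lemma 4.5 (Annotated Trees).** *From summaries of the relations in the rules, one can compute a cone $K\subseteq\mathrm{Real}(\mathrm{Rel}(X))$ that contains $([a],[b])$ for the root pair of every family of executions from $X$ with a small number of nodes.*

The difficulty lies in branching recursion. If a counter is large at some middle value, then the catalyst rule lets us stop tracking it. Otherwise, the tracked counters pass essentially nothing from one call to its sibling. Then the sum over all pending annotated calls evolves like the values on a single spine, and Lemma 4.2 applies.

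### 4.4 Rule Removal

If a rule occurs only a small number of times in a tree, we annotate its occurrences and their branching points. The unannotated parts use fewer rules, so they have summaries by induction. For instance, in $G_{\mathrm{pol}}$ the steps $[-z]$ occur at most $n$ times and can be annotated. If every rule occurs a large number of times, then the tree can be rearranged such that only its total effect matters.

**Theorem 4.6 (Computability of Summaries).** *For every set $P$ of rules and every nonterminal $X$, one can compute a summary of $\mathrm{Tree}(P,X)$.*

Together with Thm. 3.8, this yields our main result.

**Corollary 4.7 (Decidability and Gap).** *Given a recursive VAS or pushdown VASS $G$ and a set $\mathcal S$ of steps, it is decidable whether $\mathrm{rc}_{G,\mathcal S}$ is polynomial. If it is not, then $\mathrm{rc}_{G,\mathcal S}(n)\ge2^{n^\varepsilon}$ for some $\varepsilon>0$ and all sufficiently large $n$.*

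**Remark 4.8.** When replacing the clock by another counter, the proof of Thm. 3.8 gives the same result for the largest reachable value of that counter. This includes the stack height of a pushdown VASS, which can be mirrored in a fresh counter.

## 5 Growth Rates

The weaker gap in Cor. 4.7, compared to $2^{\Omega(n)}$ for VASS, cannot be improved. In $G_k$, a call of level $j$ needs about $\log^j m$ fuel to move $m$ tokens, and its temporary values are lost when it returns.

**Theorem 5.1 (Optimality of the Gap).** *For every $k\ge1$, we have $\mathrm{rc}_{G_k}(n)=2^{\Theta(n^{1/k})}$.*

The same effect occurs within the polynomial range. In $G_{\mathrm{pol}}$, a call with fuel $f\ge1$ performs about $\min(n^2,nf^2)$ steps $\alpha_2$. So the fuel is best spent in portions of size $\sqrt n$.

**Theorem 5.2 (Non-Integer Degree).** *We have $\mathrm{rc}_{G_{\mathrm{pol}}}(n)=\Theta(n^{5/2})$.*

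In both examples, the number of rule applications is at most linear in the number of steps. Hence, the pushdown VASS that perform their leftmost derivations have the same growth rates.

## 6 Conclusion

We showed that polynomial runtime complexity is decidable for pushdown VASS, and we determined the gap between polynomial and non-polynomial runtimes. The procedure summarizes the unannotated parts of a derivation tree by linear constraints and combines these summaries along the annotated calls.

Our procedure does not compute the degree in the polynomial case, and we have not analyzed its computational complexity. In view of Thm. 5.2, a natural next question is whether $\log\mathrm{rc}_G(n)/\log n$ converges to a computable rational number whenever $\mathrm{rc}_G$ is polynomial. Another direction is the extension to expected runtimes of probabilistic systems with recursion.

## A Additional Theory and Proofs

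App. A.1 provides three auxiliary facts. App. A.2 proves the results of Sect. 3 and 4, and App. A.3 analyzes the leading examples.

### A.1 Chains, Sums, and Pumps

**Lemma A.1 (Chaining).** *Let $z_0,\dots,z_r\in\mathbb Q_{\ge0}^k$ and $E\ge1$. If each $(z_{j-1},z_j)$ is within distance $E$ of a pair in a monotone relation $A_j$, then $(z_0,z_r)$ is within distance $(4r+2)E$ of a pair in $A_1\circ\dots\circ A_r$.*

*Proof.* Let $(u_j,v_j)\in A_j$ be these pairs. Obtain $y_0$ by adding $(2r+1)E$ to every component of $z_0$ and rounding up. Let $y_j=y_{j-1}+v_j-u_j$. Then
$$\|(y_j-y_0)-(z_j-z_0)\|\le2jE.$$
So each component of $y_{j-1}$ exceeds that of $z_{j-1}$ by at least $E$, which gives $y_{j-1}\ge u_j$. By monotonicity, $(y_{j-1},y_j)\in A_j$. Thus, $(y_0,y_r)$ is the desired pair. ∎

**Lemma A.2 (Small Sums).** *Let $H\subseteq\mathbb Q^k$ be convex, contain $0$, and be defined by a Boolean combination of homogeneous linear inequalities. Let $h_1,\dots,h_N$ be a family of sequences where $N$ is small and $[h_j]\in H$ at every position. Then $[h]\in H$ for $h=\sum_jh_j$.*

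*Proof.* We use induction on the dimension of $H$. The closure of $H$ is a polyhedral cone. Within the linear span of $H$, it is given by finitely many inequalities $\ell\ge0$, where no $\ell$ vanishes on the whole span. By convexity, $H$ contains all points of the span at which all these inequalities are strict.

Applying (∗) to the equations of the span shows that $[h]$ lies in the span. So we are done if $\ell([h])>0$ for all $\ell$.

Otherwise, $\ell([h])\le0$ for some $\ell$. By choosing a position where $\ell(h_j)$ is minimal, we obtain a small $s\ge0$ with $\ell(h_j)\ge-s$ for all $j$. Then $-s\le\ell(h_j)\le\ell(h)+Ns$, so every $\ell(h_j)$ is small. Hence all $[h_j]$ lie in $H\cap\ker\ell$, which has smaller dimension, and the induction hypothesis applies. ∎

A vector $f$ indexed by the rules of a grammar is *balanced* if for every nonterminal $Y$, the $f$-weighted numbers of occurrences of $Y$ in left-hand sides and in right-hand sides are equal. We use the following special case of Esparza's characterization of reachability in communication-free Petri nets [6].

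**Fact A.3 (Pumps).** *Let $f$ be a balanced vector of positive integers, and let the left-hand side of every rule be reachable from $X$. Then some pump at $X$ uses each rule $\rho$ exactly $f(\rho)$ times.*

### A.2 Proofs for Summaries

**Proof of Lemma 3.4 (Closure of Realizability).**

(a) For padding, $\mathrm{Left}$, and $\mathrm{Right}$, it suffices to round the additional vectors to integers. Any fixed pair of $A$ realizes $(0,0)$, and padding gives $\mathrm{Id}$. Composition is Lemma A.1 with $r=2$.

For $C[A]$, let $((a,b),(a',b'))\in C$ and $(a'',b'')\in A$ approximate the respective $m$-fold multiples within $E\ge 1$. Then $\|(a',b')-(a'',b'')\|\le2E$. Pad the second pair by $t=(\lceil2E\rceil,\dots,\lceil2E\rceil)$ and the first by $(a''+t-a',\,b''+t-b')\ge0$. Now the values at the hole agree, and the error is $O(E)$.

(b) Let $(u+t,v+t)\in\mathrm{Real}(A)$ as in Def. 3.3. Choose a rational $\eta\in(0,1]$ with $\eta t\le u+v$. For $m\le2$, any fixed pair of $A$ suffices, so let $m>2$.

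Set $S_0=0$, $S_1=1$, and $S_j=\min((1+\eta)S_{j-1},\,m/2)$ until $m/2$ is reached. Then continue with the mirror images $m-S_j$ in increasing order. This yields $0=S_0<\dots<S_r=m$ with $r=O(\log m)$. The differences $s_j=S_j-S_{j-1}$ satisfy $s_1=s_r=1$ and
$$s_j\le\eta\cdot\min(S_{j-1},\,m-S_j)\qquad\text{for }1<j<r.$$
For $z_j=(m-S_j)u+S_jv$, we have
$$(z_{j-1},z_j)=s_j\cdot(u+t,v+t)+(p_j,p_j),\qquad\text{where } p_j=(m-S_j)u+S_{j-1}v-s_jt.$$
Here, $p_j\ge0$ for $1<j<r$, and $p_1,p_r\ge-t$. Thus, every $(z_{j-1},z_j)$ is within $O(\log^c(m+2))$ of a pair in $A$, where $c$ is the constant for $(u+t,v+t)$. By Lemma A.1 and $A\circ A\subseteq A$, the pair $(z_0,z_r)=m\cdot(u,v)$ is within $O(\log^{c+1}(m+2))$ of a pair in $A$. ∎

**Proof of Thm. 3.8 (Summary Criterion).**

Let $(0,b)\in K$ with $b(d)>0$, let $c$ be its constant from Def. 3.2, and let $E(m)=c\log^c(m+2)$. For every $m$, some trace is executable from values at most $E(m)$ and increases the clock by at least $m\cdot b(d)-2E(m)$.

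For large $n$, take $m=2^{\lfloor(n/c)^{1/c}\rfloor}-2$. Then $E(m)\le n$, and monotonicity gives
$$\mathrm{rc}_{G,\mathcal S}(n)\ge m\cdot b(d)-2n\ge2^{n^{1/(2c)}}.$$

Conversely, assume that $\mathrm{rc}_{G,\mathcal S}$ is not polynomial. Then for every $i$, there are an $n_i\ge2$ and a trace with more than $n_i^{\,i}$ steps from $\mathcal S$ that is executable from $(n_i,\dots,n_i)$. For the scale $\nu=(n_i)$, this gives a family $(a,b)$ in $\mathrm{Tree}(X_0)$ where $a$ is small and $b(d)$ is large. So $K$ contains $(0,[b])$ with $[b](d)>0$ over $V$. The existence of such a pair is a first-order sentence, and hence it also holds over $\mathbb Q$. ∎

**Proof of Lemma 4.2 (Iteration).**

Part (a) follows from Lemma 3.4. For (b), we prove $([z_0],[z_N])\in K^{(|D|)}{\downarrow}D$ by induction on $|D|$.

*Case 1: $z_j(i)$ is large for some $i\in D$ and some position $j$.* Let $D'=D\setminus\{i\}$. Since $K{\downarrow}D\subseteq K{\downarrow}D'$, the induction hypothesis applies to $z_0,\dots,z_j$ and to $z_j,\dots,z_N$.

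By adding the two paddings, we obtain one $t\ge0$ that vanishes on $D'$ such that padding $([z_0],[z_j])$ and $([z_j],[z_N])$ by $t$ yields pairs in $K^{(|D|-1)}$. Write $t=t'+\tau e_i$, where $t'$ vanishes on $D$. Since $[z_j](i)>0$, padding these two pairs by $t'$ yields pairs in $\mathrm{Cat}(K^{(|D|-1)})$. Their composition is in $K^{(|D|)}$, as required.

*Case 2: $z_j(i)$ is small for all $i\in D$ and all $j$.* Let
$$H_0=\{v-u\mid(u,v)\in K\cup\mathrm{Id},\ u\text{ and }v\text{ vanish on }D\},$$
and let $H$ consist of the sums of $k$ elements of $H_0$. The set $H_0$ contains $0$ and is closed under positive scaling. So by Carathéodory's theorem, $H$ is convex.

Each $[z_j-z_{j-1}]$ lies in $H_0$. By Lemma A.2, we get
$$[z_N]-[z_0]=\sum_{h=1}^k(v_h-u_h)$$
for pairs $(u_h,v_h)\in K\cup\mathrm{Id}$ that vanish on $D$. Let $t=\sum_hu_h$, which also vanishes on $D$. Start in $[z_0]+t$ and add the differences $v_h-u_h$ one after another. Before the $h$-th addition, the current vector is at least $u_h$, so this addition is a padded version of $(u_h,v_h)$. Hence, $([z_0]+t,[z_N]+t)\in K^{(0)}\subseteq K^{(|D|)}$. ∎

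**Proof of Lemma 4.3 (Annotated Paths).**

We use Kleene's construction. Number the vertices $1,\dots,r$. Let $K_{XY}^0$ be the union of the summaries of all edges from $X$ to $Y$, together with $\mathrm{Id}$ if $X=Y$. Let
$$K^q_{XY}=K^{q-1}_{XY}\ \cup\ K^{q-1}_{Xq}\circ(K^{q-1}_{qq})^\circledast\circ K^{q-1}_{qY}.$$
The relation $\mathrm{Path}(q,q)$ is non-empty and closed under composition. Thus, Lemmas 3.4 and 4.2(a) give $K^q_{XY}\subseteq\mathrm{Real}(\mathrm{Path}(X,Y))$.

By induction on $q$, the cone $K^q_{XY}$ contains the classes of the end values of every family of executions of small length whose inner vertices are at most $q$. Indeed, split such an execution at its inner visits of $q$, apply the induction hypothesis to the pieces, and apply Lemma 4.2(b) to the pieces from $q$ to $q$. So we can take $K=K^r_{XY}$. ∎

**Proof of Lemma 4.5 (Annotated Trees).**

A composition or application of non-empty monotone relations is non-empty. So we can delete all rules with empty relations and all unproductive nonterminals, where the latter get the empty cone. Afterwards, $\mathrm{Rel}(X)\neq\varnothing$ for all $X$.

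We process the strongly connected components (SCCs) of the call graph bottom-up. Let $\mathcal C$ be the current SCC. In its rules, replace every child $Y\notin\mathcal C$ by the relation $\mathrm{Rel}(Y)$ and its cone. For example, $X\to YZ$ with $Y\notin\mathcal C$ and $Z\in\mathcal C$ becomes $X\to\mathrm{Left}(\mathrm{Rel}(Y))[Z]$. These cones suffice, since we only consider parts of executions with a small number of nodes.

Now each rule has zero, one, or two children, all in $\mathcal C$. Let $\Lambda$ be the union of the cones of the rules with no child, and let $U$ be the union of the cones of the rules with one child.

For $X,Y\in\mathcal C$, let $\Pi(X,Y)$ be the relation given by all contexts of the annotated grammar from $X$ to $Y$. It is non-empty, so $\mathrm{Id}\subseteq\mathrm{Real}(\Pi(X,Y))$. By Lemma 3.4(a), the sets
$$\mathbf P=\mathrm{Real}(\Pi(X,Y))\qquad\text{and}\qquad\mathbf T=\mathrm{Real}(\mathrm{Rel}(X))$$
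therefore do not depend on the choice of $X,Y\in\mathcal C$. We have $U\subseteq\mathbf P$, $\Lambda\cup\mathrm{Id}\subseteq\mathbf T$, and $\mathbf P[\mathbf T]\subseteq\mathbf T$. Since $\Pi(X,X)$ is closed under composition, applying $\mathrm{Cat}$ or $\circledast$ to a cone in $\mathbf P$ again gives a cone in $\mathbf P$.

If no rule has two children, then every execution is a path. In this case, $U^\circledast[\Lambda]$ is the desired cone by Lemma 4.2(b).

Otherwise, a rule with two children shows that $\mathrm{Left}(\mathbf T)\cup\mathrm{Right}(\mathbf T)\subseteq\mathbf P$. Define
$$T_0=\Lambda,\qquad W_j=U\cup\mathrm{Left}(T_j)\cup\mathrm{Right}(T_j),\qquad T_{j+1}=\mathrm{Cat}(W_j^\circledast)[\mathrm{Id}].$$
By induction, $T_j\subseteq\mathbf T$. Moreover, $T_j\subseteq T_{j+1}$, because $(a,b)\in T_j$ implies $((a,b),(b,b))\in\mathrm{Left}(T_j)$.

We claim that for all $D\subseteq\{1,\dots,d\}$, the root pair $(a,b)$ of every family of executions from $\mathcal C$ with a small number of nodes satisfies
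$$([a],[b])\in T_{|D|+1}{\downarrow}D.$$
Then $T_{d+1}$ is the desired cone. We use induction on $|D|$.

*Case 1: some binary node has a middle value $c$ where $c(i)$ is large for some $i\in D$.* Let $D'=D\setminus\{i\}$, and let $D''\subseteq\{1,\dots,2d\}$ consist of both copies of $D'$.

Follow the pairs on the path from the root to this node. If the node carries $(a',b')$, then append $(c,b')$ and $(c,c)$ to this sequence. Each transition in the sequence is either a unary rule, or it executes one subtree to the left or right. By the induction hypothesis, the class of the root pair of each such subtree is in $T_{|D|}{\downarrow}D'$. So the class of every transition is in $W_{|D|}{\downarrow}D''$.

By Lemma 4.2(b), the pair $(([a],[b]),([c],[c]))$ lies in $W_{|D|}^\circledast$ after padding by some $(t_1,t_2)$ that vanishes on $D''$. By monotonicity, we may use the padding $(t,t)$ with $t=t_1+t_2$ instead.

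Write $t=t'+\tau e_i$, where $t'$ vanishes on $D$. Since $[c](i)>0$, the catalyst rule removes the padding $(\tau e_i,\tau e_i)$. Thus, $([a]+t',[b]+t')\in T_{|D|+1}$.

*Case 2: all middle values are small on $D$.* Let $t$ be the sum of all middle values. By (∗), $[t]$ vanishes on $D$.

Process the inner nodes in preorder. A node is *pending* if it is unprocessed and it is the root or its parent has been processed. We maintain the vector
$$z=\sum_{\text{pending nodes}}(\text{pair of the node})\ +\sum_{\text{unprocessed binary nodes}}(c,c),$$
where $c$ is the middle value of the respective node. Initially, $z=(a+t,b+t)$.

- Processing a binary node replaces its pair $(a',b')$ and its summand $(c,c)$ by $(a',c)$ and $(c,b')$. So $z$ does not change.
- Processing a unary node replaces its pair by the pair of its child. This is a transition of its relation, padded by the other summands. So its class is in $U$.

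At the end, $z=(\sum_\ell a_\ell,\sum_\ell b_\ell)$, where $(a_\ell,b_\ell)$ ranges over the pairs of the leaves. Now replace each $a_\ell$ by $b_\ell$ in the first component, one leaf at a time. The classes of these transitions are in $\mathrm{Left}(\Lambda)$, and the resulting vector has two equal components.

The whole sequence has small length. By Lemma 4.2(b), we get $([a]+[t],[b]+[t])\in W_0^\circledast[\mathrm{Id}]\subseteq T_1\subseteq T_{|D|+1}$. ∎

**Proof of Thm. 4.6 (Computability of Summaries).**

We also compute summaries for contexts. A *spine rule* is a binary rule together with the child in which the spine continues. Let $\Gamma=(\Sigma,P_l,P_r)$ consist of a set of spine rules and two sets of rules. Let $\mathrm{Ctx}(\Gamma,X,Y)$ be the relation of all contexts from $X$ to $Y$ that use only $\Sigma$ on the spine, $P_l$ to its left, and $P_r$ to its right.

We regard $\Gamma$ as one grammar over three disjoint copies of the nonterminals. For example, the rule $X\to YZ$ with the spine continuing in $Z$ becomes $X^s\to Y^lZ^s$.

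The construction is by induction on the lexicographic measure that is $(|P|,0,0)$ for trees and $(\max(|P_l|,|P_r|),1,|\Gamma|)$ for contexts. In both cases, the summary is the union of one cone for each rule and a further cone $F$.

*1. Trees in which some rule is rare.* For $\rho\in P$, let $P'=P\setminus\{\rho\}$. Let $\Gamma'$ permit exactly the rules of $P'$ on the spine and on both sides. Consider the annotated grammar with the following rules:

- all binary rules of $P$,
- $Y\to\{(a,b)\mid a\xrightarrow{\alpha}b\}$ for every rule $Y\to\alpha$ of $P$,
- $Y\to\mathrm{Tree}(P',Y)$ and $Y\to\mathrm{Ctx}(\Gamma',Y,Z)[Z]$ for all $Y,Z$.

The relation of a single step has the summary $\mathrm{Id}$, and the other relations have summaries by induction. We have $\mathrm{Rel}(X)=\mathrm{Tree}(P,X)$. Let $K_\rho$ be the cone from Lemma 4.5.

Given a tree with $s$ occurrences of $\rho$, annotate these occurrences and all nodes where both subtrees contain $\rho$. These are at most $2s$ nodes. Removing them leaves trees and contexts without $\rho$. So we obtain an execution of the annotated grammar with $O(s+1)$ nodes. Hence, $K_\rho$ covers all families of trees in which $\rho$ occurs a small number of times.

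*2. Trees in which all rules are frequent.* For $f\in\mathbb Q^P$, let $\mathrm{eff}(f)$ be the $f$-weighted sum of the effects of the steps in the rules. We check whether the following conditions hold for $P$:

- Every left-hand side is reachable from $X$.
- There is a complete derivation tree $\tau$ from $X$.
- There is a derivation $X\Rightarrow^*u_1Xu_2Xu_3$ with words $u_1,u_2,u_3$ of steps.

If not, let $F=\varnothing$. Otherwise, let
$$F=\{(a,b)\ge0\mid b-a=\mathrm{eff}(f)\text{ for some balanced }f\in\mathbb Q_{>0}^P\}.$$

Consider a family of trees in which every rule of $P$ occurs a large number of times. The first two conditions clearly hold. For the third, note that the nodes labeled by the SCC of $X$ are closed under ancestors. If none of these nodes had two children in this SCC, they would form a path. The rule at the end of this path would then occur only once, which is a contradiction. Since all nonterminals in $P$ are productive, the third condition follows.

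The vector counting the rule occurrences is balanced up to an error of 1, so its class is positive and balanced in $V$. Thus, $F$ covers this family.

It remains to show $F\subseteq\mathrm{Real}(\mathrm{Tree}(P,X))$. Let $(a,b)\in F$ with witness $f$. Let $h$ and $g$ count the rules in $\tau$ and in the derivation with two holes, respectively. Then $g+h$ is balanced.

Choose an integer $\kappa>0$ such that $\kappa f-g-h$ is integral and positive. By Fact A.3, this vector belongs to a pump at $X$. Inserting the derivation with two holes into this pump gives a derivation $\Theta$ with two holes and rule count $\kappa f-h$.

For a given $m$, take a binary tree with $\lfloor m/\kappa\rfloor$ inner nodes and depth $O(\log(m+2))$. Put $\Theta$ at its inner nodes and $\tau$ at its leaves. A subtree with $j$ inner nodes has the rule count $j\kappa f+h$, and hence the effect $j\kappa(b-a)+O(1)$.

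Every prefix of the derived word consists of $O(\log(m+2))$ such subtrees and $O(\log(m+2))$ further steps. So its effect is $\lambda(b-a)+O(\log(m+2))$ for some $0\le\lambda\le m$. We have
$$ma+\lambda(b-a)=(m-\lambda)a+\lambda b\ge0.$$
Therefore, the word is executable from a vector $ma+O(\log(m+2))$, and it ends in $mb+O(\log(m+2))$.

*3. Contexts in which some rule is rare.* For a rule $\gamma$ of the grammar $\Gamma$, consider the following graph on the nonterminals:

- For all $X',Y'$, there is an edge from $X'$ to $Y'$ labeled by $\mathrm{Ctx}(\Gamma\setminus\{\gamma\},X',Y')$.
- For every spine rule in $\Sigma$ from $X'$ to $Y'$ with sibling $Z$, there is an edge from $X'$ to $Y'$. It is labeled by $\mathrm{Left}(\mathrm{Tree}(P_l,Z))$ or $\mathrm{Right}(\mathrm{Tree}(P_r,Z))$, depending on the side of $Z$.

All labels have summaries by induction and Lemma 3.4(a). Moreover, $\mathrm{Path}(X,Y)=\mathrm{Ctx}(\Gamma,X,Y)$. Let $K_\gamma$ be the cone from Lemma 4.3.

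Given a context with $s$ occurrences of $\gamma$, annotate the spine nodes that use $\gamma$ themselves or in their side tree. This yields an execution of length at most $2s+1$. So $K_\gamma$ covers all families of contexts in which $\gamma$ occurs a small number of times.

*4. Contexts in which all rules are frequent.* Let $F=\varnothing$ unless $\mathrm{Ctx}(\Gamma,X,Y)\neq\varnothing$ and every left-hand side of $\Gamma$ is reachable from $X^s$. In that case, $F$ consists of all $((a,b),(a',b'))\ge0$ with
$$a'-a=\mathrm{eff}(f|_{P_l})\qquad\text{and}\qquad b-b'=\mathrm{eff}(f|_{P_r})$$
for some balanced $f\in\mathbb Q^\Gamma_{>0}$. As in Part 2, the class of the vector counting the rule occurrences shows that $F$ covers all remaining families.

For realizability, choose an integer $\kappa>0$ such that $\kappa f$ is integral, and take the corresponding pump at $X^s$ from Fact A.3. Repeat it $\lfloor m/\kappa\rfloor$ times and append a fixed context from $X$ to $Y$. Up to a constant error, the values on the left follow the segment from $ma$ to $ma'$, and the values on the right follow the segment from $mb'$ to $mb$. Both segments are non-negative, so a constant padding makes the context executable. ∎

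### A.3 Proofs for the Growth Rates

**Proof of Thm. 5.1 (Optimality of the Gap).**

Let $n\ge2$. A *call of level $j$* is an invocation of $C_j^{p,q}$ from level $j+1$, including its direct recursion. Its *descent* is the part before its $\varepsilon$-rule, and its *ascent* is the remainder. We regard $M$ as a call of level $k$ that only has a descent.

If a completed call applies its first rule $\mu$ times, then it moves $\mu$ tokens from $p$ to $q$. By induction on the level, it leaves all sums $x_i+w_i$ unchanged. Hence, every call of level $j$ starts with $x_i+w_i=2n$ for all $i\le j$.

*Upper bound.* We show that for $1\le j\le k$, there is a constant $c_j$ with the following property. A call of level $j$ whose descent uses at most $f\le n$ fuel, including its subcalls, applies its first rule at most
$$g_j(f)=2^{c_j(f^{1/j}+\log n)}$$
times.

Consider $\varphi=2x_j+w_j$ during the descent. Initially, $\varphi\le4n$. The first rule leaves $\varphi$ unchanged and increments $x_j+w_j$, which is at most $\varphi$. So it suffices to bound $\varphi$.

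A subcall that moves $\mu'$ tokens from $w_j$ to $x_j$ raises $\varphi$ by $\mu'\le w_j\le\varphi$, i.e., it at most doubles $\varphi$. There are at most $f$ subcalls, which proves the claim if $j=1$ or $f<1$.

Otherwise, let $f'=f^{(j-1)/j}$. At most $f^{1/j}$ subcalls use more than $f'$ fuel. Each of the other subcalls adds at most $g_{j-1}(f')$ to $\varphi$. Thus,
$$\varphi\le2^{f^{1/j}}\bigl(4n+f\cdot g_{j-1}(f')\bigr),$$
and the claim follows from $(f')^{1/(j-1)}=f^{1/j}$.

Consequently, $x_k+w_k\le2n+g_k(n)$ holds at all times. A call of level $j<k$ applies its first rule at most as often as the value of $p$ at its start permits. So the maximum of $x_j+w_j$ exceeds that of $x_{j+1}+w_{j+1}$ by at most $2n$. Hence, all counters are bounded by $b=2kn+g_k(n)$.

Each unit of fuel creates at most two subcalls, so there are at most $2n+1$ calls. Apart from the steps $[-z]$, each call has at most $2b$ steps of its own. This gives $\mathrm{rc}_{G_k}(n)\le n+2b(2n+1)=2^{O(n^{1/k})}$.

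*Lower bound.* We show by induction on $j<k$ that a call of level $j$ can move any available number $\mu$ of tokens with $O(\log^j(\mu+n))$ fuel, while restoring $x_i$ and $w_i$ for all $i\le j$. This is clear for $j=0$.

For $j\ge1$, the descent proceeds in rounds. Each round moves all of $w_j$ to $x_j$ by a subcall. Then it applies the first rule until $x_j=0$ or the total of $\mu$ applications is reached. Every full round doubles $x_j+w_j$. So there are $O(\log(\mu+n))$ rounds, and each subcall moves at most $2n+\mu$ tokens.

In the ascent, each subcall moves back exactly as many tokens as its partner in the descent. Then $x_j$ and $w_j$ retrace their values, so the ascent is executable. The fuel bound follows from the induction hypothesis.

In the same way, $M$ can perform $r$ full rounds with $O(r(r+\log n)^{k-1})$ fuel. For large $n$, this is at most $n$ for some $r=\Omega(n^{1/k})$. The last round has at least $2^r$ steps. ∎

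**Proof of Thm. 5.2 (Non-Integer Degree).**

*Upper bound.* The sum $x_1+w_1$ always equals $2n$. Before $T$ is reached, the steps $[-z]$ split the trace into at most $n+1$ blocks with at most $2n$ steps each. So this phase has $O(n^2)$ steps and ends with $y\le5n^2$.

Completed calls of $A$ restore all counters except $z$. Consider a possibly incomplete call that uses $f\ge1$ fuel, including the preceding step of $T$. Its descent consists of $f$ blocks, which alternate between $A$ and $B$. Each block has at most $2n$ steps $\alpha_1$ or $\beta_1$, and therefore $x_2+w_2\le4nf$.

Within a block of $A$, every step $\alpha_2$ increments $w_2$ and no step decrements it. Moreover, every step $\alpha_2$ decrements $y$. So the number of these steps is at most
$$\min(4nf^2,\,5n^2)\le\sqrt{20}\cdot n^{3/2}f.$$
The number of steps $\beta_2$ exceeds it by at most $n$, and the ascent is no longer than the descent. Thus, the call has $O(n^{3/2}f)$ steps. Since the total fuel is $n$, we obtain $\mathrm{rc}_{G_{\mathrm{pol}}}(n)=O(n^{5/2})$.

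*Lower bound.* First perform $\lfloor n/4\rfloor$ rounds through $M$ and $M'$, each of which adds $n$ to $y$ and restores $x_1=w_1=n$. Afterwards, $y\ge n^2/4$ and $z\ge n/2$.

Let $r=\lfloor\sqrt n/2\rfloor$. In each call of $A$, perform $r$ rounds of the form $\alpha_1^n\,[-z]\,\beta_1^n\,[-z]$, which yields $x_2\ge nr$. Then perform $r$ rounds of the form $\alpha_2^{nr}\,[-z]\,\beta_2^{nr}\,[-z]$. This is possible because $nr^2\le n^2/4\le y$. The ascent retraces all values except that of $z$.

Such a call has $\Omega(n^2)$ steps and uses $4r+1$ fuel. So it can be repeated $\Omega(\sqrt n)$ times, which gives $\Omega(n^{5/2})$ steps. ∎
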